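\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PSPACE}{\ensuremath{\mathrm{PSPACE}}}
\newcommand{\FPP}{\ensuremath{\mathrm{FP}^{\mathrm{PSPACE}}}}
\newcommand{\halt}{\ensuremath{\mathsf{halt}}}
\newcommand{\rev}[1]{\overline{#1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\bp}{\mathord{\bullet}}
\newcommand{\op}{\mathord{\circ}}

\title[Thomason's lollipop method is PSPACE-complete]{Thomason's lollipop method is PSPACE-complete\\ in planar graphs and in bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given one Hamiltonian cycle in a cubic graph, Thomason's lollipop method [Ann.~Discrete Math.,~1978] produces another. The method can take exponentially many steps, but this does not rule out a shortcut to its output, and Eppstein [TheoretiCS,~2023] asked how hard that output is to compute. Bj\"orklund, Kaski, and Nederlof [ICALP'24] showed that the method stops after linearly many steps if the graph is both planar and bipartite, that is, if it is a plane graph with no odd face.

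We prove that without either one of these two hypotheses the method can carry out any polynomial-space computation. Computing its output is \FPP-complete, and deciding whether the output contains a given edge is \PSPACE-complete, both in 3-connected cubic planar graphs with exactly two odd faces and in 3-connected cubic bipartite graphs. This answers Eppstein's question. Since the number of odd faces is always even, the method passes from linear to \PSPACE-complete at the first possible value of this number. In both classes it is also \PSPACE-hard to estimate the number of steps within a factor $2^{n^\epsilon}$, for some constant $\epsilon>0$.

Our planar construction uses the Pfaffian structure behind the linear bound to prove hardness. A run of the method inside a bipartite planar graph cannot change the rules that guide it, but it does change, in a locally predictable way, the rules for a run from the other end of the path. One extra vertex makes the method alternate between the two ends.
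\end{abstract}

\maketitle

\section{Introduction}

\noindent
An edge of a cubic graph that lies on one Hamiltonian cycle lies on a second one, and Thomason's lollipop method~\cite{Thomason1978} finds such a cycle by a deterministic sequence of rotations of a Hamiltonian path. This paper determines how hard it is to predict the result. The \textsc{Lollipop Cycle} problem takes as input (i)~a cubic graph $G$, (ii)~a Hamiltonian cycle $H$ in $G$, and (iii)~an edge $e\in E(H)$ with a distinguished end $s$, and asks for the cycle that the method returns.\footnote{The method is defined in Section~\ref{sect:method}.} An algorithm for the problem is free to obtain this cycle in any way it likes.

Our starting point is a theorem of Bj\"orklund, Kaski, and Nederlof~\cite{BKN2024}: on an $n$-vertex cubic bipartite Pfaffian graph, and in particular on a cubic bipartite planar graph, the method takes at most $n$ steps. As our main result, we show that \textsc{Lollipop Cycle} is complete for polynomial space as soon as either bipartiteness or planarity is dropped. In the planar case, two odd faces are enough.

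\subsection{Motivation and earlier work}

By Smith's theorem (see~\cite{Tutte1946}), every edge of a cubic graph lies on an even number of Hamiltonian cycles. Thomason's proof~\cite{Thomason1978} pairs these cycles as the ends of paths in an exponentially large auxiliary graph, and it was one of the examples that motivated Papadimitriou's class PPA~\cite{Papadimitriou1994}. The paths can be long. Krawczyk~\cite{Krawczyk1999} and Cameron~\cite{Cameron2001} proved exponential lower bounds in planar graphs, Bria\'nski and Szady~\cite{Brianski2022} improved the base of the exponential, and Zhong~\cite{Zhong2018} gave bipartite examples. The linear upper bound of~\cite{BKN2024} in the intersection of the two classes confirmed a conjecture of Haddadan~\cite{Haddadan2015}.

A lower bound on the length of a path does not show that its far end is hard to find. Eppstein~\cite[Section~4.1]{Eppstein2023} made this distinction explicit. He formulated the problem that we call \textsc{Lollipop Cycle}, noted that it lies in \FPP, and left its complexity open. The corresponding question for the Lemke--Howson algorithm was settled by Goldberg, Papadimitriou, and Savani~\cite{GPS2013}, who proved \PSPACE-completeness. Demaine, Hearn, Hendrickson, and Lynch~\cite{DHHL2022} give a gadget framework for proving other deterministic reversible systems \PSPACE-complete. What makes gadgets awkward for the lollipop method is that a single step can reverse most of the path, and the direction of the path decides the later steps.

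\subsection{Main results for planar graphs and for bipartite graphs}

We prove two completeness theorems, one for each hypothesis that is dropped.

\begin{restatable}[Main; Planar graphs with two odd faces]{theorem}{thmplanar}
\label{thm:planar}
\textsc{Lollipop Cycle} is \FPP-complete in 3-connected cubic planar graphs with exactly two faces of odd length. In the same class, it is \PSPACE-complete to decide whether the returned cycle contains a given edge.
\end{restatable}

\begin{restatable}[Main; Bipartite graphs]{theorem}{thmbip}
\label{thm:bip}
\textsc{Lollipop Cycle} is \FPP-complete in 3-connected cubic bipartite graphs. In the same class, it is \PSPACE-complete to decide whether the returned cycle contains a given edge.
\end{restatable}

A plane graph has an even number of odd faces, and it is bipartite when it has none. The number two in Theorem~\ref{thm:planar} is therefore the least possible, by~\cite{BKN2024}, unless $\mathrm{P}=\PSPACE$.

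\medskip
\noindent
{\em Remarks.}
Both theorems concern the particular cycle that the method returns. They do not settle the complexity of finding an \emph{arbitrary} second Hamiltonian cycle in a cubic graph, which is a problem in PPA. They do separate the two tasks under a standard assumption: an arbitrary second cycle is easy to verify, whereas Thomason's cycle has no polynomial-time checkable certificates unless $\mathrm{NP}=\PSPACE$.

\subsection{Overview of techniques}

Both reductions go through a simple device that we call a \emph{flip machine}. It has two bit strings, and each in turn selects one bit of the other to be flipped.

For the planar reduction, consider a Hamiltonian path from a black vertex $p$ to a white vertex $q$ in a bipartite plane graph. While $p$ is held fixed, every black vertex of degree three acts as a switch between two fixed edges. The free end follows the switches to a cycle, exchanges the edges along it, and returns to $q$. This much is a reformulation of the analysis in~\cite{BKN2024}. We add the observation that planarity determines the switches at white vertices \emph{locally} from those at black vertices. Hence a cycle exchanged with $p$ fixed stores a bit that can be read with $q$ fixed, and conversely. Routes of the two kinds may also cross each other. We can thus draw two planar branching programs on top of each other and let them rewrite each other's input, without ever tracking the order of the vertices along the path.

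In a bipartite graph the free end never changes color, so a different mechanism is needed. There we store a bit in the direction of short subpaths, and reverse each of them with three rotations.

\subsection{Further results}

The same reductions show that the running time of the method is as hard to predict as its output.

\begin{restatable}[Estimating the number of steps]{corollary}{corsteps}
\label{cor:steps}
There is a constant $\epsilon>0$ such that, in each of the graph classes of Theorems~\ref{thm:planar} and~\ref{thm:bip}, it is \PSPACE-hard to approximate the number of steps of the lollipop method on an $n$-vertex input within a factor $2^{n^\epsilon}$.
\end{restatable}

\subsection{Thomason's lollipop method}
\label{sect:method}

Let $Q=v_0v_1\cdots v_m$ be a Hamiltonian path in a graph of maximum degree three. We call $v_m$ its \emph{free end}. A \emph{step} along an edge $v_mv_i\notin E(Q)$ with $i\geq 1$ adds this edge and deletes $v_iv_{i+1}$, giving the path
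\[
v_0\cdots v_i\,v_m v_{m-1}\cdots v_{i+1}\,.
\]
We say that the step \emph{hits} $v_i$. If the new free end has degree three, then exactly one of its edges is neither on the path nor the edge just deleted. This is the \emph{next edge}. A \emph{run} is a sequence of steps in which each step after the first is along the next edge.

On input $(G,H,e,s)$, the method deletes from $H$ the edge at $s$ other than $e$, and regards the result as a path with $v_0=s$. It takes steps along the next edge until the next edge leads to $s$. It then adds this edge and returns the resulting cycle.

We use two immediate properties. First, a step is undone by the step along the edge that it deleted, so \emph{the reverse of a run is a run}. Second, call a vertex of degree two other than $v_0$ \emph{idle} if it is never the free end during a run. Both edges at an idle vertex stay on the path throughout. The run is therefore unaffected if we subdivide these edges, suppress the vertex, or join it to another idle vertex or to $v_0$.

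\subsection{Conventions and organization}

Undirected graphs are simple unless stated otherwise, and directed graphs may have parallel arcs and loops. We write paths as words, with $\rev W$ for the reverse of $W$. The symbol $\sd$ denotes the symmetric difference of edge sets. Recall that a cubic graph is 3-connected if and only if it is 3-edge-connected. All drawings are polygonal.

The class \FPP{} consists of the functions computable in polynomial time with a \PSPACE{} oracle. Completeness refers to polynomial-time reductions that make a single call to the target problem. Since the method runs in polynomial space, only hardness needs proof in our theorems.

Section~\ref{sect:machine} introduces flip machines. Section~\ref{sect:planar} proves Theorem~\ref{thm:planar}, Section~\ref{sect:bip} proves Theorem~\ref{thm:bip}, and Section~\ref{sect:steps} proves Corollary~\ref{cor:steps}.

\section{Reversible computation by alternating bit flips}
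\label{sect:machine}

This section puts polynomial-space computation into the form that both of our constructions simulate.

\subsection{Preliminaries: Iterated reversible circuits}

A \emph{reversible circuit} on $m$ bits is a sequence of gates, each of which applies a bijection to a bounded number of the bits. We rely on the following result, which builds on the reversible simulation of space-bounded computation by Lange, McKenzie, and Tapp~\cite{LMT2000}.

\begin{theorem}[Eppstein~\cite{Eppstein2023}]
\label{thm:iterate}
Given a reversible circuit $R$ on $m$ bits, a string $\alpha\in\{0,1\}^m$, and a positive integer $N$ in binary, it is \FPP-complete to compute the $N$-fold iterate $R^N(\alpha)$.
\end{theorem}

It is then also \PSPACE-hard to decide whether the first bit of $R^N(\alpha)$ is $1$. Indeed, one can add a counter and a fresh first bit, and let the circuit write the postprocessed answer of the reduction into that bit in the $N$th iteration.

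\subsection{Flip machines}

A \emph{program} is an acyclic directed graph with four kinds of nodes:
\begin{enumerate}
\item one \emph{source}, of out-degree one;
\item \emph{query nodes}, each labeled with a variable, with one in-arc and two out-arcs labeled $0$ and $1$;
\item \emph{merge nodes}, with two in-arcs and one out-arc; and
\item \emph{sinks}, of in-degree one, with distinct labels.
\end{enumerate}
An assignment to the variables determines a \emph{route} from the source, which leaves each query node by the arc labeled with the value of its variable. The value of the program is the label of the sink reached.

A \emph{flip machine} has variables $x=(x_i)_{i\in I}$ and $y=(y_j)_{j\in J}$, where $I$ and $J$ are disjoint, and two programs $f$ and $g$. The program $f$ queries $y$ and its set of sink labels is $I\cup\{\halt\}$. The program $g$ queries $x$ and its set of sink labels is $J$. We require $f(0)=\halt$. The machine starts with $x=0$ and $y=0$, and repeats the following:
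\begin{quote}
Flip $y_{g(x)}$. Then stop if $f(y)=\halt$, and otherwise flip $x_{f(y)}$.
\end{quote}
The machine is \emph{normal} if
\begin{enumerate}
\item[(N1)] each program comes with a crossing-free drawing in a rectangle, with the source on the left side and the sinks on the right side, and $\halt$ is the topmost sink of $f$; and
\item[(N2)] every variable labels a query node from which all sinks of that program are reachable by directed paths.
\end{enumerate}

\subsection{Constructing a flip machine from a circuit}

We allow a general stopping condition, which will be useful in Section~\ref{sect:steps}.

\begin{lemma}[Flip machines iterate reversible circuits]
\label{lem:machine}
There is a polynomial-time algorithm that takes (i)~a reversible circuit $R$ on $m$ bits, (ii)~a string $\alpha\in\{0,1\}^m$, and (iii)~a Boolean circuit $E$ on $\{0,1\}^m\times\mathbb{Z}_{2^k}$ with $E(\alpha,0)=1$, and outputs a normal flip machine with the following property. Let $r$ be the least positive integer with $E(R^r(\alpha),r\bmod 2^k)=1$. The machine stops after at least $r$ flips and at most polynomially many times $r$ flips, and then $m$ designated bits of $x$ hold $R^r(\alpha)\oplus\alpha$.
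\end{lemma}

\begin{proof}
The number $r$ exists because $(\beta,c)\mapsto(R(\beta),c+1)$ permutes a finite set.

\emph{Instructions.} Keep registers $\beta$, $c$, and $h$, with initial values $\alpha$, $0$, and $1$. One \emph{round} performs
\[
h\leftarrow h\oplus E(\beta,c)\,,\qquad
\beta\leftarrow R(\beta)\,,\qquad
c\leftarrow c+1 \bmod 2^k\,,\qquad
h\leftarrow h\oplus E(\beta,c)\,.
\]
Thus $h=E(\beta,c)$ between rounds. By Bennett's compute--copy--uncompute technique~\cite{Bennett1973}, a round can be written as polynomially many \emph{instructions} $\nu\leftarrow\nu\oplus\varphi$. Here $\nu$ is a one-bit register, $\varphi$ is a function of at most two one-bit registers other than $\nu$ and $h$, and all auxiliary registers are zero between rounds.

Put $h$ and a new zero register $\mu$ on the \emph{$y$-side}, and all other registers on the \emph{$x$-side}. Replace each instruction whose target is on the $x$-side by
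\[
\mu\leftarrow\mu\oplus\varphi\,,\qquad \nu\leftarrow\nu\oplus\mu\,,\qquad \mu\leftarrow\mu\oplus\varphi\,.
\]
Now every instruction reads only the side opposite to its target. Append two consecutive instructions $\nu\leftarrow\nu\oplus 1$ for every register $\nu$. Finally, pad the round with instructions $\nu\leftarrow\nu\oplus 0$ to length $T/2$, where $T$ is a power of two.

\emph{Decision trees.} Represent each register $\nu$ by two bits $\nu',\nu''$ on its side, both initially equal to $\nu$. Each side also has a dummy bit $d$, initially zero, and a clock in $\mathbb{Z}_T$, initially zero and stored in a cyclic Gray code. Number the instructions from $0$, and let \emph{slot} $\tau\in\mathbb{Z}_T$ belong to instruction $\lfloor\tau/2\rfloor$, say $\nu\leftarrow\nu\oplus\varphi$. We evaluate $\varphi$ on the singly primed bits.

If $\nu$ is on a given side and $\varphi=1$, then the \emph{working bit} of this side in slot $\tau$ is $\nu'$ for even $\tau$ and $\nu''$ for odd $\tau$. In all other cases it is $d$. The \emph{parity} of the side in slot $\tau$ is $\nu'\oplus\nu''\oplus d$ if $\nu$ is on this side, and $d$ otherwise. A side whose clock shows $\tau$ is \emph{early} if its parity in slot $\tau$ equals $\tau\bmod 2$, and \emph{late} otherwise. Define $g$ and $f$ as follows.
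\begin{itemize}
\item Let the clock of $x$ show $\tau$. If $x$ is early, then $g(x)$ is the working bit of $y$ in slot $\tau$. If $x$ is late, then $g(x)$ is the bit that takes the clock of $y$ from $\tau$ to $\tau+1$.
\item Let the clock of $y$ show $\tau$. If $y$ is late, then $f(y)$ is the working bit of $x$ in slot $\tau$. If $y$ is early, then $f(y)$ is the bit that takes the clock of $x$ from $\tau-1$ to $\tau$, except that $f(y)=\halt$ when $\tau=0$ and $h'=1$.
\end{itemize}
Both functions have decision trees of depth $\log_2T+O(1)$, and every bit labels some leaf.

Suppose that both clocks show $\tau$ and both sides are early. The machine flips the working bit of $y$ and then that of $x$, making both sides late. It next advances the clock of $y$. If $\tau$ is even, both parities are now $1$, and they are the same in slot $\tau+1$. If $\tau$ is odd, the instruction has been completed: $\varphi$ had the same value in its two slots, so the two copies of every register agree and both dummy bits are zero. In both cases the parities in slot $\tau+1$ equal $(\tau+1)\bmod 2$. Hence $y$ is early, and the machine either stops or advances the clock of $x$, which restores the supposition with $\tau+1$. It stops exactly at the end of the first round after which $h=1$, that is, after $4Tr-1$ flips.

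\emph{Normal form.} Complement the bits that are initially $1$, so that the machine starts from zero. The singly primed bits of $\beta$ then end with the value $R^r(\alpha)\oplus\alpha$.

Draw each decision tree from left to right, and extend each leaf to a wire. Sort the wires by label using adjacent transpositions, with $\halt$ on top. Where the wires of two leaves cross, put a merge node followed by a query of the variable at the lowest common ancestor of these leaves. This variable tells which of the two wires a route came from, so we can label the out-arcs to send the route on along its own wire. Then merge the wires with equal labels. This gives (N1). For (N2), begin each program with one query of each of its variables, followed in each case by a merge of the two out-arcs.
\end{proof}

Say that an $n$-vertex instance of \textsc{Lollipop Cycle} \emph{realizes} a flip machine that stops after $F$ flips if
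\begin{enumerate}
\item[(R1)] for each $i\in I$, a designated edge lies on the returned cycle if and only if the final value of $x_i$ is $1$; and
\item[(R2)] the method takes at least $F$ and at most $2n(F+1)$ steps.
\end{enumerate}
Apply Lemma~\ref{lem:machine} with $2^k>N$ and with $E(\beta,c)=1$ exactly when $c\in\{0,N\}$. Then $r=N$. By Theorem~\ref{thm:iterate}, each of our main theorems follows once we can realize every normal flip machine, in polynomial time, by an instance in the stated class.

\section{The lollipop method in planar graphs}
\label{sect:planar}

This section proves our first main theorem.

\thmplanar*

\subsection{The switches defined by a Hamiltonian cycle}
\label{sect:switches}

Let $K$ be a plane graph of maximum degree three with a vertex $w$ of degree two. Assume that the neighbors $p$ and $q$ of $w$ are nonadjacent and have degree three, and that $K-w$ is bipartite with $p$ \emph{black} and $q$ \emph{white}.

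Let $D$ be a Hamiltonian cycle in $K$, and let $P=D-w$, directed from $p$ to $q$. An edge not on $D$ is a \emph{chord}. Each vertex $v$ of degree three lies on exactly one chord $vu$. The \emph{switch} at $v$ is the pair formed by $vu$ and the first edge of the subpath of $P$ from $v$ to $u$. Any two edges at $v$ form a corner of a face, so the switch lies on one of the two sides of the chord.

\begin{lemma}[The two switches of a chord]
\label{lem:side}
The switches at the two ends of a chord lie on the same side of it. In particular, each of them is determined by the other and the embedding.
\end{lemma}

\begin{proof}
Let $C$ be the cycle formed by the chord $uv$ and the subpath of $P$ between $u$ and $v$. The two switches consist of edges of $C$. The remaining edges at $u$ and $v$ are the end edges of the path in $D$ from $u$ through $w$ to $v$. The interior of this path avoids $C$, so both edges leave $C$ on the same side. Both switches are corners on the opposite side.
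\end{proof}

The \emph{white trail} of $D$ is the sequence $u_0,v_0,u_1,v_1,\ldots$ defined as follows. Put $u_0=q$. As long as $u_i$ lies on a chord $u_iv_i$ with $v_i\neq p$, let $v_iu_{i+1}$ be the other edge of the switch at $v_i$. The \emph{black trail} is defined symmetrically, starting from $p$. The next lemma recasts the analysis of Bj\"orklund, Kaski, and Nederlof~\cite{BKN2024} in terms of switches. We include a short proof of the form that we need.

\begin{lemma}[Following the white trail]
\label{lem:sweep}
Suppose that $u_0,\ldots,u_k$ are defined and that $u_0,\ldots,u_{k-1}$ are distinct. Consider the run in $K-w$ that starts from $P$ with the step along the chord at $q$.
\begin{enumerate}
\item[(i)] Its first $k$ steps add $u_iv_i$ and delete $v_iu_{i+1}$, for $i=0,\ldots,k-1$.
\item[(ii)] Suppose that $u_k=u_j$ with $j<k$, and let $C$ be the cycle $u_jv_j\cdots v_{k-1}u_k$. After $j$ further steps, the run arrives at the path $P\sd C$ with free end $q$, having just deleted the chord at $q$. The Hamiltonian cycles $D$ and $D\sd C$ have the same switch at every black vertex of degree three.
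\end{enumerate}
The same holds with the colors, and the roles of $p$ and $q$, exchanged.
\end{lemma}

\begin{proof}
The graph $K'=K-w+pq$ is planar and bipartite. By Kasteleyn's theorem~\cite{Kasteleyn1967}, its edges have signs $\pm1$ such that the following holds: if $Z$ is a cycle of length $2\ell$ and $K'-V(Z)$ has a perfect matching, then the product of the signs on $Z$ is $(-1)^{\ell-1}$. Call a Hamiltonian path of $K-w$ that starts at $p$ \emph{balanced} if its two edges at each black vertex other than $p$ have opposite signs. Negating all signs at a vertex preserves the product on every cycle, so we may assume that $P$ is balanced.

Let $Q$ be balanced, and let $uv$ be an edge of $K-w$ not on $Q$, where $v\neq p$ is black. Suppose that the free end of $Q$ is $u$ or $q$. We claim that $uv$ has the same sign as the first edge of $Q$ from $v$ towards $u$. Let $Z$ be the cycle in $Q+uv$, of length $2\ell$. It avoids $p$. The vertices outside $Z$ are even in number and form a subpath of $Q$ or of the cycle $Q+pq$, so they have a perfect matching. Group the edges of $Z$ by their black ends. Each of the $\ell-1$ black vertices other than $v$ contributes $-1$ to the product. Hence $v$ contributes $+1$, as claimed.

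The claim has two consequences. For any balanced path that ends at $q$, the switch at a black vertex $v\neq p$ is the unique pair of edges of equal sign at $v$. Also, a step from a balanced path that hits $v$ exchanges these two edges, and so leaves the path balanced. Thus every step exchanges the two edges of a switch of $D$.

When $u_i$ first becomes the free end, its chord has not been added, so this chord is the next edge. This proves (i). In (ii) we have $j\geq1$, since $u_k$ lies strictly between $v_{k-1}$ and $u_{k-1}$ on $P$ and hence is not $q$. When $u_j$ becomes the free end for the second time, its next edge is $u_jv_{j-1}$, which was deleted earlier. The step along it deletes $v_{j-1}u_{j-1}$. Continuing in this way, the run undoes its first $j$ exchanges in reverse order. The resulting path $P\sd C$ is balanced and ends at $q$, so its switches at the black vertices other than $p$ are those of $P$. The switch at $p$ always consists of the two edges of $K-w$ at $p$.
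\end{proof}

\subsection{Overlaying the two programs}
\label{sect:overlay}

Fix a normal flip machine. Color the nodes and arcs of $f$ white and those of $g$ black. We use coordinates $(\xi,\eta)$ in the plane.

Place the drawing of $f$ from (N1) in the strip $0\leq\xi\leq1$, with its query nodes at distinct abscissae. Extend the arc into each sink $i\in I$ to the right, and attach there a directed \emph{loop} $L_i$, so that the sink becomes a merge node. Draw the loops as disjoint thin horizontal rectangles in $\xi>3/2$ that reach across the strip $2\leq\xi\leq3$. Draw $g$ in mirror-image fashion: the program lies in the strip $2\leq\xi\leq3$, and its loops $L_j$ for $j\in J$ lie in $\xi<3/2$ and reach across $0\leq\xi\leq1$. Move both sources and the sink $\halt$ to a common \emph{root} node high up on the line $\xi=3/2$. By (N1), this creates no crossing between arcs of the same color.

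Next apply a homeomorphism $(\xi,\eta)\mapsto(\xi,\eta+\theta(\xi))$ to the white drawing. Here $\theta$ is piecewise linear, vanishes outside $(0,1)$, and moves every query of $y_j$ onto the upper side of $L_j$. Treat the black drawing likewise. The loops do not move, so they remain pairwise disjoint.

Call a query node together with the arc of the other color that passes through it a \emph{junction}. The passing arc is the \emph{rail} and the query is the \emph{reader}. Bend the arcs of each reader inside a small disk so that the five arcs at the junction have, clockwise or counterclockwise, the cyclic order
\begin{equation}
\label{eq:order}
\text{rail in},\quad\text{reader in},\quad\text{rail out},\quad\text{reader out $1$},\quad\text{reader out $0$}\,.
\end{equation}
After a perturbation, all other intersections away from the root are transversal crossings of a white arc with a black arc. At least one of these two arcs is not part of a loop. Make it the reader of a new junction at the crossing, and merge its two out-arcs immediately afterwards.

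The result is a connected plane directed graph $\Omega$ of polynomial size, whose nodes are the root, merge nodes, and junctions. A loop takes part in a junction only as its rail.

\subsection{Constructing a graph from the overlay}
\label{sect:blocks}

Draw a directed simple closed curve $D$ through all nodes of $\Omega$ that otherwise meets $\Omega$ in polynomially many transversal crossings. For example, visit the nodes in order of a generic linear function and return around the outside. This curve will be a Hamiltonian cycle. We replace every node of $\Omega$ and every crossing with $D$ by a \emph{block} of consecutive vertices on $D$, as in Figure~\ref{fig:blocks}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=7mm,y=6mm,>=stealth,
  B/.style={circle,draw,fill=black,inner sep=1.5pt},
  W/.style={circle,draw,fill=white,inner sep=1.5pt},
  L/.style={font=\footnotesize,inner sep=2pt}]
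\begin{scope}
  \draw[thick] (-0.6,0)--(4.6,0);
  \draw (1,0) to[out=-60,in=-120] (4,0);
  \foreach \i in {0,2} \draw[->] (\i,1.6)--(\i,0.18);
  \draw[->] (3,0)--(3,1.6);
  \foreach \i in {0,2,4} \node[B] at (\i,0) {};
  \foreach \i in {1,3} \node[W] at (\i,0) {};
  \foreach \i/\n in {0/X,1/m,2/X',3/a,4/Y} \node[L,above right] at (\i,0) {$\n$};
  \node[L] at (2,-2.3) {merge};
\end{scope}
\begin{scope}[shift={(7.5,0)}]
  \draw[thick] (-0.6,0)--(10.6,0);
  \draw (1,0) to[out=-32,in=-148] (10,0);
  \draw (4,0) to[out=-28,in=-152] (9,0);
  \foreach \i in {0,3} \draw[->] (\i,1.6)--(\i,0.18);
  \foreach \i in {5,6,8} \draw[->] (\i,0)--(\i,1.6);
  \foreach \i in {0,2,4,6,8,10} \node[B] at (\i,0) {};
  \foreach \i in {1,3,5,7,9} \node[W] at (\i,0) {};
  \foreach \i/\n in {0/X,1/m,3/r,4/B,5/a,6/A_1,8/A_0,9/c,10/Y} \node[L,above right] at (\i,0) {$\n$};
  \node[L] at (5,-2.3) {junction};
\end{scope}
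\begin{scope}[shift={(0.5,-5.6)}]
  \draw[thick] (-0.6,0)--(3.6,0);
  \draw (0,0)--(1,1.1)--(2,0);
  \draw[->] (1,2.1)--(1,1.28);
  \foreach \i in {1,3} \draw[->] (\i,0)--(\i,-1.4);
  \foreach \i in {0,3} \node[B] at (\i,0) {};
  \foreach \i in {1,2} \node[W] at (\i,0) {};
  \node[B] at (1,1.1) {};
  \node[L,above right] at (1,1.1) {$s$};
  \foreach \i/\n in {0/z,1/q,2/w,3/p} \node[L,below right] at (\i,0) {$\n$};
  \node[L] at (1.5,-2) {root};
\end{scope}
\begin{scope}[shift={(8,-5.6)}]
  \draw[thick] (-0.6,0)--(1.6,0);
  \draw[->] (0,1.6)--(0,0.18);
  \draw[->] (1,0)--(1,-1.4);
  \node[B] at (0,0) {}; \node[W] at (1,0) {};
  \foreach \i/\n in {0/X,1/a} \node[L,below right] at (\i,0) {$\n$};
  \node[L] at (0.5,-2) {short crossing};
\end{scope}
\begin{scope}[shift={(13,-5.6)}]
  \draw[thick] (-0.6,0)--(4.6,0);
  \draw (1,0) to[out=60,in=120] (4,0);
  \draw[->] (0,1.6)--(0,0.18);
  \draw[->] (3,0)--(3,-1.4);
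  \foreach \i in {0,2,4} \node[B] at (\i,0) {};
  \foreach \i in {1,3} \node[W] at (\i,0) {};
  \foreach \i/\n in {0/X,1/m,3/a,4/Y} \node[L,below right] at (\i,0) {$\n$};
  \node[L] at (2,-2) {long crossing};
\end{scope}
\end{tikzpicture}
\caption{The blocks for white arcs and a white rail, and the root block. The horizontal line is $D$. Arrows mark entries and exits, and unlabeled vertices are padding. Each block may be reflected in $D$.}
\label{fig:blocks}
\end{figure}

The \emph{root block} is $z\,q\,w\,p$, where $z$ and $p$ are black and $q$ is white. The first arcs of $f$ and $g$ leave from $q$ and $p$, respectively, on one side of $D$. On the other side we put a vertex $s$ adjacent to $z$ and $w$, and the halting arc ends at $s$. Let $P=D-w$.

We describe the other blocks for white arcs and white rails; for black ones, exchange the colors. Capital letters are black vertices and lowercase letters are white. The symbols $\bp$ and $\op$ stand for black and white \emph{padding} vertices, which for now have degree two.
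\begin{itemize}
\item A \emph{merge block} is $X\,m\,X'\,a\,Y$ with the inner chord $mY$. Its entries are $X$ and $X'$, and its exit is $a$.
\item A \emph{junction block} is $X\,m\,\bp\,r\,B\,a\,A_1\,\op\,A_0\,c\,Y$ with the inner chords $mY$ and $Bc$. The rail enters at $X$ and exits at $a$. The reader enters at $r$ and exits at $A_0$ and $A_1$.
\end{itemize}
In these two blocks the inner chords lie on one side of $D$ and the arcs attach on the other side. The arcs of a junction attach in the order~\eqref{eq:order}. From their points of attachment, let the arcs run side by side past the last vertex of the block and cross $D$ there. After reflecting a block in $D$ if necessary, its arcs have the same cyclic order as at the node that it replaces. We can therefore connect them up within a small disk, with a bounded number of further crossings with $D$.

The curve $D$ cuts the arcs into \emph{pieces}. Each piece becomes an edge, and each crossing becomes one of the following two blocks. The choice between them is made in Section~\ref{sect:complete}.
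\begin{itemize}
\item A \emph{short crossing} is $X\,a$.
\item A \emph{long crossing} is $X\,m\,\bp\,a\,Y$, with the inner chord $mY$ on the side of the incoming piece.
\end{itemize}
In both, the incoming piece ends at the entry $X$ and the outgoing piece starts at the exit $a$. We lay out the block along $P$ in the direction that puts $X$ farthest from the start of the incoming piece. Either direction gives a plane graph, since the two pieces are on opposite sides of $D$.

Finally, insert one or two padding vertices between consecutive blocks so that the colors alternate along $P$. Let $K$ be the resulting plane graph without $s$, and let $t$ be the white vertex at which the last piece of the halting arc starts. Thus $s$ has the neighbors $z$, $w$, and $t$. Every chord joins a black vertex to a white one, so $K$ is as in Section~\ref{sect:switches}. The construction ensures the following property.
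\begin{enumerate}
\item[($*$)] In every block other than the root, each inner chord and each chord ending at an entry has all exits of the block between its two ends on $P$.
\end{enumerate}

\subsection{The run of the method}

By $(*)$, the switch of $D$ at an entry contains the edge to the following vertex in the word of its block. The switches on inner chords can be read off Figure~\ref{fig:blocks}. Hence a trail of $D$ that arrives at an entry continues as follows:
\begin{equation}
\label{eq:trails}
\begin{aligned}
&\text{short crossing:} && X\,a\,; &\qquad
&\text{long crossing:} && X\,m\,Y\,a\,;\\
&\text{merge:} && X\,m\,Y\,a\ \text{ or }\ X'\,a\,; &
&\text{rail:} && X\,m\,Y\,c\,B\,a\,;\\
&\text{reader:} && r\,B\,c\,A_0\,.
\end{aligned}
\end{equation}
Following a loop $L_i$ with $i\in I\cup J$ in this way gives a cycle $C_i$ in $K$ wh, like a trail, alternates between chords and edges of $D$. These cycles are vertex-disjoint. If $i\in I$, the switch at each black vertex of $C_i$ consists of its two edges on $C_i$, and symmetrically if $i\in J$.

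Given $(x,y)$, call $C_i$ \emph{set} if its variable has the value $1$. Let $D(x,y)$ be the symmetric difference of $D$ with all set cycles. Call $(x,y)$ \emph{good} if $D(x,y)$ is a Hamiltonian cycle with the same switches as $D$, except possibly at white vertices of set cycles $C_i$ with $i\in I$ and at black vertices of set cycles $C_j$ with $j\in J$. Clearly $(0,0)$ is good.

\begin{lemma}[Trails evaluate the programs]
\label{lem:evaluate}
Let $(x,y)$ be good. If $f(y)=\halt$, then the white trail of $D(x,y)$ reaches $t$ without repeating a vertex and without meeting any $C_i$ with $i\in I$. If $f(y)=i\in I$, then the first repeated vertex of the trail closes the cycle $C_i$, and flipping $x_i$ gives a good configuration. The latter statement also holds for $g$ and the black trail.
\end{lemma}

\begin{proof}
We first check the reader, in the colors of Figure~\ref{fig:blocks}. A black trail that arrives at $r$ continues to $B$, since $r$ lies on none of the cycles $C_i$. If the rail does not belong to a set cycle, the trail continues to $c$ and $A_0$, as in~\eqref{eq:trails}. If it does, then the chord at $B$ is now $Ba$, while the switch at $B$ is still $\{Ba,Bc\}$. This switch lies on the side of $Ba$ where the inner chords are drawn. The corner at $a$ on that side is $\{aB,aA_1\}$, because the outgoing piece at $a$ is drawn on the other side. By Lemma~\ref{lem:side}, this corner is the switch at $a$, so the trail is $r\,B\,a\,A_1$. The same holds with the colors exchanged.

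Thus a reader leaves by the exit $1$ exactly when its rail belongs to a set cycle. Away from readers and loops, the chords and switches met by a trail are those of $D$, and~\eqref{eq:trails} applies. The junctions added at crossings have no effect on a route, since their two exits are merged at once. So the white trail follows the route of $y$ through the acyclic program $f$, and it repeats no vertex while doing so.

If the route ends in $\halt$, we are done. Otherwise the trail reaches the exit $a\in V(C_i)$ of the merge block of $L_i$. It then goes once around $C_i$, forwards if $x_i=0$ and backwards if $x_i=1$. By Lemma~\ref{lem:sweep}, $D(x,y)\sd C_i$ is a Hamiltonian cycle and no black switch changes. A white vertex outside $C_i$ keeps its chord, and hence keeps its switch by Lemma~\ref{lem:side}. If $x_i$ becomes $0$, then each white vertex of $C_i$ regains its chord from $D$. The black end of that chord has the same switch as in $D$, and therefore so does the white end. The new configuration is good.
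\end{proof}

Now restore $s$. Start from the path $s\,w\,P$ and step along the chord at $q$. Since $f(0)=\halt$, Lemmas~\ref{lem:sweep} and~\ref{lem:evaluate} show that $t$ becomes the free end within $|V(K)|$ steps. Adding $ts$ gives a Hamiltonian cycle. We take this cycle as $H$, and put $e=sw$.

On this input the method first retraces the run just described. It arrives at $s\,w\,P$, having just deleted the chord at $q$. The next edge is $qw$, and the step along it gives $s\,w\,\rev P$, whose next edge is the chord at $p$. By Lemmas~\ref{lem:sweep} and~\ref{lem:evaluate}, the run now follows the black trail, flips $y_{g(x)}$, and returns to $p$. The step along $pw$ turns the path around again. The run then follows the white trail, and either stops at $t$ or flips $x_{f(y)}$ and returns to $q$. By induction, the method executes the flip machine.

The final trail to $t$ meets no $C_i$ with $i\in I$. Hence any chord of $D$ on $C_i$ serves as the designated edge in (R1). Each vertex is the free end at most twice per trail, which gives (R2). The vertex $z$ is never the free end, and all padding vertices are idle.

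\subsection{Completion to a cubic graph with two odd faces}
\label{sect:complete}

It remains to give each padding vertex a third edge. We join black padding vertices to white ones, without crossings. Define the \emph{charge} of a set of padding vertices as the number of its black vertices minus the number of its white ones. The total charge is zero. Indeed, $P$ has equally many vertices of each color, and the chords match all its vertices except the padding, the black vertex $z$, and the white vertex $t$.

\medskip
\noindent
{\em Balancing the faces of $\Omega$.}
Regard each arc as running through its crossing blocks as in~\eqref{eq:trails}. Every padding vertex then belongs to a face of $\Omega$. For the two padding vertices of a junction block, we take the face on the side where the arcs attach. Begin with all crossings short. Every arc has at least one crossing.

Suppose that we replace a short crossing of a white arc by a long one. The new vertex $\bp$ lies in the same face as the stretch of $D$ that precedes $X$, so this face gains charge $1$. The stretch of $D$ at the other end of the block now starts at a black vertex instead of a white one. After we adjust its padding, the face on that side of the arc has lost charge $1$.

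We can use this to move charge across the arc in \emph{either} direction. First replace a short crossing by three consecutive short crossings, letting the arc weave across $D$ while it moves along $P$ away from the start of the incoming piece. The three blocks have the same direction as the original one, so no charge changes. The stretches of $D$ around them lie alternately on the two sides of the arc. Making the first crossing long therefore moves a unit of charge one way, and making the second one long moves it the other way. Short crossings remain, so the operation can be repeated. Black arcs behave in the same way with the signs reversed. Working along a spanning tree of the dual of $\Omega$, we reach charge zero in every face after polynomially many operations.

\medskip
\noindent
{\em Matching the padding.}
Assign each padding vertex to an incident face of the plane graph $K+s$ within its face of $\Omega$. The faces of $K+s$ within one face of $\Omega$ are connected to one another across edges incident with padding vertices. Subdividing such an edge by two padding vertices, and assigning them to opposite sides, moves a unit of charge across it in the direction of our choice. We can thus make the charge assigned to each face of $K+s$ zero.

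Equally many black and white points on a cycle have a noncrossing perfect matching between the colors: repeatedly remove two consecutive points of different colors. Add such a matching inside each face. We obtain a cubic plane multigraph $G$. Since only idle vertices have received new edges, the run is unchanged.

\medskip
\noindent
{\em Connectivity.}
Suppose that $G$ has an edge cut of size at most two, and let $S$ be the side that does not contain $s$. The other side is not $\{s\}$, so the cycle $D$ crosses the cut twice and no other edge crosses it. Hence $w,z,t\notin S$, and $S$ is a subpath of $P$. With each of its vertices, $S$ contains the chord at that vertex and everything between the ends of this chord.

Suppose that $S$ contains a vertex other than padding. Applying $(*)$ repeatedly, we see that $S$ contains the starts of all pieces reachable in $\Omega$ from some piece. But the halting arc is reachable from everywhere in $\Omega$. Indeed, every arc leads to the halting arc or to a loop. By (N2), from a white loop we can continue along a black reader and reach a black loop, and from a black loop we can continue along a white reader and reach the halting arc. So $t\in S$, a contradiction.

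Thus $S$ consists of padding vertices, equally many of each color. Delete the chords within $S$ and suppress its vertices. This preserves the embedding, the alternation of colors, and the run. Repeating the operation leaves a 3-edge-connected cubic multigraph on more than two vertices. Such a graph is simple and 3-connected.

\medskip
\noindent
{\em Odd faces.}
Color $w$ white and $s$ black. The only monochromatic edges of $G$ are $wq$ and $sz$, and a face is odd exactly when it contains just one of them. The face $s\,z\,q\,w$ contains both. The other face at $wq$ differs from the other face at $sz$, since otherwise the two edges would form a cut. Hence $G$ has exactly two odd faces.

All parts of the construction take polynomial time. This completes the proof of Theorem~\ref{thm:planar}.\qed

\section{The lollipop method in bipartite graphs}
\label{sect:bip}

This section proves our second main theorem. It does not use property (N1).

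\thmbip*

\subsection{The Hamiltonian path defined by a configuration}

Fix a normal flip machine, and subdivide every arc of both programs by a \emph{delay node}. Every route then has an even number of nodes after the source.

Given a configuration $(x,y)$, we associate with each node other than a source the \emph{block} shown in Table~\ref{table:blocks}. Capital letters and $\bp$ are again black, and lowercase letters and $\op$ are white. Each block has its own vertices, with one exception. Let a variable label $k$ query nodes, where $k\geq1$ by (N2), and write $B_1,c_1,\ldots,B_k,c_k$ for their vertices $B$ and $c$. These vertices appear in the query blocks when the variable is $0$, and in the block of its sink when it is $1$.

\begin{table}[ht]
\caption{The blocks of the bipartite construction. Here $V=u\,\bp\,a_1\,X\,a_0\,\bp\,v$.}
\label{table:blocks}
\renewcommand{\arraystretch}{1.2}
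\begin{tabular}{l|l|l|l}
Node & Block & Entries & Exits\\
\hline
delay & $X\,a\,\bp\,\op$ & $X$ & $a$\\
merge & $X\,m\,X'\,a\,Y\,\op$ & $X,X'$ & $a$\\
query of a variable with value $0$ & $A\,c\,B\,V\,Z\,\op$ & $X$ & $a_0,a_1$\\
query of a variable with value $1$ & $A\,\rev V\,Z\,\op$ & $X$ & $a_0,a_1$\\
sink of a variable with value $0$ & $X\,b\,Y\,\op$ & $X$ & \\
sink of a variable with value $1$ & $X\,b\,B_1\,c_1\cdots B_k\,c_k\,Y\,\op$ & $X$ & \\
sink $\halt$ & $X\,t\,\bp\,\op$ & $X$ &
\end{tabular}
\end{table}

Order the blocks of each program so that the head of every arc comes before its tail. With two new vertices $s$ (black) and $o$ (white), put
\[
\Pi(x,y)=s\;\op\;(\text{blocks of }f)\;(\text{blocks of }g)\;\bp\;o\,.
\]
All these paths have the same vertex set. Let $G_0$ be their union together with the following edges:
\begin{enumerate}
\item the edge $ts$;
\item the edge $mY$ in each merge block; and
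\item for each arc of a program, an edge from the corresponding exit of its tail to the corresponding entry of its head, where $o$ is the exit of both sources.
\end{enumerate}
The graph $G_0$ is simple and bipartite. The padding vertices and $s$ have degree two, and all other vertices have degree three. The edges that lie on only some of the paths $\Pi(x,y)$ are $Ac$, $Bu$, $vZ$, and $bY$ for the value $0$, and $Av$, $uZ$, $bB_1$, $c_1B_2,\ldots,c_kY$ for the value $1$.

\subsection{The run of the method}

Write $e_f$ and $e_g$ for the edges at $o$ that correspond to the first arcs of $f$ and $g$.

\begin{lemma}[One flip]
\label{lem:flip}
Consider the run that starts from $\Pi(x,y)$ with the step along $e_f$. If $f(y)=\halt$, then it makes $t$ the free end without changing any edge of a sink block of a variable. Otherwise it arrives at $\Pi(x',y)$, having just deleted $e_f$, where $x'$ is $x$ with the bit $x_{f(y)}$ flipped. The latter statement also holds for $g$ and $e_g$. In each case no padding vertex becomes the free end, and no vertex does so more than twice.
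\end{lemma}

\begin{proof}
\emph{Following the route.} Suppose that the current path is $U\beta W$, where $\beta$ is a block, $U\beta$ is an initial segment of $\Pi(x,y)$, and the next edge leads to an entry of $\beta$. Write $\beta=\beta_1\beta_2$, where $\beta_1$ ends at this entry. The step gives
\[
U\,\beta_1\,\rev W\,\rev{\beta_2}\,.
\]
For a delay, or a merge entered at $X'$, the free end is now the exit $a$. For a query it is $a_0$ or $a_1$, according to the value of the variable. For a sink it is $b$ or $t$. For a merge entered at $X$ the free end is $m$, and one further step, along $mY$, gives
\[
U\,X\,\rev W\,\op\,Y\,m\,X'\,a\,.
\]
At every exit the next edge is the one for the outgoing arc, and by the order of the blocks it leads into $U$. So the run follows the route of $y$ through $f$. This settles the case $f(y)=\halt$.

At each node of the route, $U$ is unchanged and $W$ is reversed as a whole. The blocks of the \emph{other} program either all stay in $U$ throughout or all stay in $W$ throughout. Since the route has an even number of nodes, they are intact and have their original direction when the sink is reached. Denote the path at this moment by $\Sigma(x,y)$.

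\emph{Flipping from $0$ to $1$.} Let $i=f(y)$ and $x_i=0$. Then $\Sigma(x,y)$ ends with $Y\,b$, and the next edge is $bB_1$. All queries of $x_i$ belong to the other program. The path therefore has the form $U\,A\,c\,B\,V\,Z\,W$, where $B=B_1$ and $c=c_1$. The next three steps hit $B$, $Z$, and $A$:
\[
U\,A\,c\,B\,V\,Z\,W
\;\longrightarrow\;
U\,A\,c\,B\,\rev W\,Z\,\rev V
\;\longrightarrow\;
U\,A\,c\,B\,\rev W\,Z\,V
\;\longrightarrow\;
U\,A\,\rev V\,Z\,W\,B\,c\,.
\]
Their net effect is to give the query block its form for the value $1$ and to append $B_1\,c_1$ to the path. The same happens in turn to the other queries of $x_i$. After that the path ends with $Y\,b\,B_1\,c_1\cdots B_k\,c_k$, and the step along $c_kY$ changes this ending to
\[
Y\,c_k\,B_k\cdots c_1\,B_1\,b\,.
\]
The route through $f$, and its blocks before the sink, do not depend on $x$. Hence the current path is $\Sigma(x',y)$. Its next edge is $bX$, which is the edge deleted last in the run from $\Pi(x',y)$ to $\Sigma(x',y)$. So the run continues as the reverse of that run and arrives at $\Pi(x',y)$, having just deleted $e_f$.

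\emph{Flipping from $1$ to $0$.} This is the reverse of the entire run just described.

The argument for $g$ is identical, and the assertions about free ends follow from the description of the run.
\end{proof}

Since $f(0)=\halt$, the run from $\Pi(0,0)$ along $e_f$ makes $t$ the free end. Add $ts$ to obtain $H$, and let $e$ be the first edge of $\Pi(0,0)$. On this input the method retraces that run and arrives at $\Pi(0,0)$, having just deleted $e_f$. The next edge is $e_g$. By Lemma~\ref{lem:flip}, the method now alternates between $e_g$ and $e_f$ and executes the flip machine. Property (R2) follows, and (R1) holds with the edges $bB_1$ as the designated edges.

\subsection{Completion to a 3-connected cubic graph}

The two color classes of $G_0$ have the same size. They therefore contain the same number $\ell$ of vertices of degree two. Subdivide the second edge of $\Pi(0,0)$ by a path $\rho$ of $2\ell+2$ new vertices. Join the two ends of $\rho$ to each other. Match the $2\ell$ inner vertices of $\rho$ to the vertices of degree two of $G_0$, always joining opposite colors. The resulting graph $G$ is simple, cubic, and bipartite. Only idle vertices and $s$ have received new edges, so the run is unchanged.

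Suppose that $G$ has an edge cut of size at most two. Then $H$ crosses it twice, both sides are subpaths of $H$, and no other edge crosses it. In particular, the two ends of $\rho$ are on the same side. The other side $S$ is then either contained in the interior of $\rho$ or disjoint from $\rho$. Since no matching edge crosses the cut, $S$ is disjoint from $\rho$ and contains neither $s$ nor any padding vertex.

The path $\Pi(0,0)$, with $\rho$ inserted, starts outside $S$ and crosses the cut at most twice. So $S$ is a subword of $\Pi(0,0)$ without padding. By Table~\ref{table:blocks}, such a subword induces either a path or, within a merge block, a connected graph on at least four vertices with exactly one cycle. In a cubic graph, at least three edges leave such a set. This contradiction shows that $G$ is 3-connected, and completes the proof of Theorem~\ref{thm:bip}.\qed

\section{The number of steps}
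\label{sect:steps}

We finish by letting the outcome of the computation decide when the machine stops.

\corsteps*

\begin{proof}
Let $(R,\alpha,N)$ be an instance of length $\ell$, so that $N\leq2^\ell$. It is \PSPACE-hard to decide whether the first bit of $R^N(\alpha)$ is $1$. Apply Lemma~\ref{lem:machine} with $k=2\ell$, and let $E(\beta,c)=1$ exactly when $c=0$, or when $c=N$ and the first bit of $\beta$ is $1$. Then $r=N$ for a yes-instance and $r=2^{2\ell}$ for a no-instance.

Realize the machine as in Section~\ref{sect:planar} or Section~\ref{sect:bip}. The graph has $n\leq\ell^\gamma$ vertices, for a constant $\gamma$. By (R2), the method takes at most $2^\ell\ell^{O(1)}$ steps for a yes-instance and at least $2^{2\ell}$ steps for a no-instance. With $\epsilon=1/(2\gamma)$, an estimate within a factor $2^{n^\epsilon}\leq2^{\sqrt\ell}$ distinguishes the two cases for all large $\ell$.
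\end{proof}

\end{document}
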